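\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}

\title[An Arf obstruction for rim surgery]{An Arf obstruction to extending mapping classes over rim-surgered surfaces in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

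\begin{document}

\begin{abstract}
Let $\Sigma_{g,a,J}\subset S^4$, $g\ge3$, be obtained from the unknotted surface by untwisted rim surgery along a nonseparating curve $a$, using a nontrivial knot $J$. Niu stated that its extendable mapping classes form the group $S$ of classes preserving the Rokhlin form $q_0$ and preserving $[a]$ up to a sign allowed by $J$. We show that this formula has counterexamples in every genus $g\ge3$, and we give the correct answer in the smooth and topological categories. If $q_0(a)=1$, the extendable subgroup is $S$. If $q_0(a)=0$, it is the kernel of an Arf character $S\to\Z_2$ below a threshold genus, and it is $S$ from that genus on. The threshold is at most one more than the bridge number of $J$, and it can be arbitrarily large. The obstruction comes from a generation theorem for orthogonal groups over the group rings of hyperbolic $3$-manifolds of large injectivity radius.
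\end{abstract}
\maketitle

\section{Introduction}

For a closed oriented surface $\Sigma\subset S^4$, let
\[
E_\Diff(\Sigma)\subseteq E_\Top(\Sigma)\subseteq\Mod(\Sigma)
\]
be the groups of mapping classes induced by diffeomorphisms and by homeomorphisms of $(S^4,\Sigma)$. All maps of pairs preserve both orientations. For the unknotted surface $\Sigma_g^0$, Montesinos \cite{Mo83} (for $g=1$) and Hirose \cite{Hi02} showed that the extendable subgroup is the stabilizer of the Rokhlin form $q_0$. Hirose also treated some knotted tori \cite{Hi93}. More recently, iterated rim surgery has been used to make the extendable subgroup small \cite{BS} or trivial \cite{N2}.

The closest earlier work is Niu's paper \cite{N1} on a single rim surgery. Let $\Sigma_{g,a,J}$ be the result of untwisted rim surgery on $\Sigma_g^0$ along an oriented nonseparating curve $a$, using a nontrivial knot $J$. Following \cite{N1}, let $\Gamma_\mu(J)$ be the group of signs $\varepsilon$ for which some diffeomorphism of the exterior $E(J)$ acts on the meridian and longitude by $(\mu,\lambda)\mapsto(\mu,\lambda^\varepsilon)$. Put
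\[
S=\Stab(q_0)\cap\Stab(\Gamma_\mu(J)\cdot[a]).
\]
Theorem~1 of \cite{N1} asserts that $E_\Diff(\Sigma_{g,a,J})=S$ for $g\ge3$. In particular the whole Torelli group would extend.

The inclusion $E_\Diff\subseteq S$ is correct. The proof of the reverse inclusion uses \cite[Proposition~6.19]{N1}, which says that any two curves $x,y$ meeting once are attaching circles of product-framed $2$-handles in the exterior. The cores of such handles are framed membranes, so this forces $q_0(x)=q_0(y)=0$. A one-holed torus of Arf invariant one contains no such pair. This gap cannot be filled, and the following character measures the discrepancy.

\begin{definition}[Arf character]\label{def:arf}
Let $a,a'$ be homologous oriented curves with $q_0(a)=0$. Choose an oriented surface $W\subset\Sigma_g\times[0,1]$ with boundary $a'\times\{1\}-a\times\{0\}$. It inherits a spin structure from $q_0$, which extends over capping disks. Let $\Arf(a,a')\in\Z_2$ be the Arf invariant of the capped surface. For $f\in S$ with $f_*[a]=\varepsilon[a]$, put
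\[
\chi(f)=\Arf(a,\varepsilon f(a)).
\]
\end{definition}

The map $\chi:S\to\Z_2$ is a homomorphism, similar in spirit to those of Birman and Craggs \cite{BC}, and it is nonzero on the Torelli group. Write $\br(J)$ for the bridge number, and let $\cC$ stand for $\Diff$ or $\Top$.

\begin{introtheorem}\label{thm:main}
Let $g\ge3$, and let $J$ be a nontrivial knot.
\begin{enumerate}
\item If $q_0(a)=1$, then $E_\cC(\Sigma_{g,a,J})=S$.
\item There are integers $3\le g_\Top(J)\le g_\Diff(J)\le\br(J)+1$, depending only on $J$, such that if $q_0(a)=0$, then
\[
E_\cC(\Sigma_{g,a,J})=
\begin{cases}
\ker\chi,& g<g_\cC(J),\\
S,& g\ge g_\cC(J).
\end{cases}
\]
\item For every $g$ there are knots with $g_\Top(J)>g$. This holds whenever $J$ has a simple $3$-fold branched cover which is hyperbolic, with injectivity radius larger than a constant depending only on $g$.
\end{enumerate}
\end{introtheorem}

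Thus Niu's formula holds when $q_0(a)=1$, and for all two-bridge knots. In each genus $g\ge3$ it fails, even topologically, for suitable $J$. The classification of pairs in \cite[Theorem~2]{N1} changes accordingly.

\begin{introtheorem}\label{thm:pairs}
Let $g\ge3$, and let $J,J'$ be nontrivial knots. A class $f\in\Mod(\Sigma_g)$ is induced by a $\cC$-isomorphism $(S^4,\Sigma_{g,a,J})\to(S^4,\Sigma_{g,a',J'})$ if and only if there is a sign $\varepsilon$ such that:
\begin{enumerate}
\item $f$ preserves $q_0$, and $f_*[a]=\varepsilon[a']$;
\item some diffeomorphism $E(J)\to E(J')$ takes $(\mu_J,\lambda_J)$ to $(\mu_{J'},\lambda_{J'}^\varepsilon)$;
\item $q_0(a)=1$, or $\Arf(f(a),\varepsilon a')=0$, or $g\ge g_\cC(J)$.
\end{enumerate}
\end{introtheorem}

The idea behind Theorem~\ref{thm:main}(3) is as follows. Let $Y$ be the branched cover. An extension of a class with $\chi=1$ produces an orthogonal matrix over $\mathbb F_2[\pi_1Y]$ whose size depends only on $g$. In $L$-theory this matrix detects the product of the Arf class with $[Y]$. We show that when the injectivity radius is large, every such matrix is a product of matrices defined over cyclic subgroups, and these cannot detect $[Y]$. This is an orthogonal counterpart of a theorem of Avramidi and Delzant \cite{AD}, and it uses their method.

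We do not compute $g_\cC(J)$ for every knot, and we do not know whether the two thresholds can differ. As in \cite{N1}, the lower bound is not proved in genus two.

\medskip
\noindent\textbf{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:upper} fix notation and recall the upper bound. Section~\ref{sec:local} establishes three local moves on rim tori, and Section~\ref{sec:lower} uses them to prove the lower bound. Section~\ref{sec:large} realizes a class with $\chi=1$ in genus $\br(J)+1$. Section~\ref{sec:unitary} proves the generation theorem, and Section~\ref{sec:obstruction} derives the obstruction. Section~\ref{sec:proofs} proves the main theorems.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Even and odd curves}
Write $\Sigma=\Sigma_g^0$ and $q=q_0$. Then $q(x+y)=q(x)+q(y)+x\cdot y$ and $\Arf(q)=0$. A curve is \emph{even} or \emph{odd} according to its $q$-value, and a one-holed torus according to its Arf invariant. Every one-holed torus contains an odd curve, and it is odd exactly when all of its nonseparating curves are odd.

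By change of coordinates, $\Stab(q)$ acts transitively on even one-holed tori, and on oriented nonseparating curves of a given parity. By Hirose's theorem and \cite[Lemma~8.1]{N1}, each $f\in\Stab(q)$ extends to a diffeomorphism of $S^4$ equal to $f\times\mathrm{id}$ near $\Sigma$. We may therefore put such subsurfaces and curves in standard position.

\subsection{The Arf character}
The surface $W$ of Definition~\ref{def:arf} is the preimage of a point under a homotopy between two maps $\Sigma\to S^1$. Each component of the space of such maps has fundamental group $\Z$. So two choices of $W$ are cobordant rel boundary after adding level copies of $\Sigma$, which have Arf invariant zero. Hence $\Arf(a,a')$ is well defined.

It is additive, it is invariant under $\Stab(q)$, and it is unchanged when both curves are reversed. Therefore $\chi$ is a homomorphism. If $a$ and $a'$ cobound a subsurface, then $\Arf(a,a')$ is the Arf invariant of that subsurface.

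Let $g\ge3$, and let $Q$ be an odd one-holed torus disjoint from $a$. Pushing $Q$ around a curve that meets $a$ once is a bounding pair map. It takes $a$ to a band sum of $a$ and $\partial Q$, so it has $\chi=1$.

\subsection{Rim surgery convention}
Let $M$ be the exterior of $\Sigma$. Fix a collar $\Sigma\times[0,1]\times S^1_\beta$ of $\partial M=\Sigma\times\{0\}\times S^1_\beta$, and let $M'$ be the closure of its complement. An oriented knot $K\subset\Sigma\times(0,1)$ gives an oriented torus $R_K=K\times S^1_\beta$. We write $K\sim K'$ if these oriented tori are isotopic in $M$. A curve in $\Sigma$ is regarded as a knot at any level.

The boundary of $\nu R_a$ has basis $(\alpha,\beta,\delta)$, where $\alpha$ is parallel to $a$ and $\delta$ is the meridian of $R_a$. The exterior $M_{a,J}$ of $\Sigma_{g,a,J}$ is obtained by gluing $S^1_s\times E(J)$ to $A_a=M\setminus\nu R_a$, with $(s,\mu,\lambda)\mapsto(\alpha,\beta,\delta)$.

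We use the following facts from \cite[Lemma~3.1, Proposition~3.2, Lemma~4.1]{N1}, which are independent of the gap. The group $H_1(A_a)$ is free abelian on $\beta,\delta$, and $\alpha$ vanishes in it. The Rokhlin form of $\Sigma_{g,a,J}$ is $q$. Finally, $\pi_1(M_{a,J})=\pi_1(E(J))$, and the boundary maps into this group by
\begin{equation}\label{eq:peripheral}
\beta\mapsto\mu,\qquad c\mapsto\lambda^{a\cdot c}\quad(c\in\pi_1\Sigma).
\end{equation}

\begin{lemma}\label{lem:glue}
There are diffeomorphisms of pairs as follows.
\begin{enumerate}
\item For $f\in\Stab(q)$, one from $\Sigma_{g,a,J}$ to $\Sigma_{g,f(a),J}$ inducing $f$.
\item If $h:E(J)\to E(J')$ takes $(\mu,\lambda)$ to $(\mu,\lambda^\varepsilon)$, one from $\Sigma_{g,\varepsilon a,J}$ to $\Sigma_{g,a,J'}$ inducing the identity.
\item If $a\sim a'$, one from $\Sigma_{g,a,J}$ to $\Sigma_{g,a',J}$ inducing the identity.
\end{enumerate}
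\end{lemma}

\begin{proof}
The first two constructions are those of \cite[Section~8]{N1}. For (1), use Hirose's extension. For (2), reversing $a$ reverses $\alpha$ and $\delta$, so the identity of $A_a$ extends by $(s,x)\mapsto(s^\varepsilon,h(x))$.

For (3), isotopy extension gives a diffeomorphism $A_a\to A_{a'}$ rel $\partial M$ that preserves $\beta$ and $\delta$ in $H_1$. The class $\alpha$ generates the kernel of $H_1(T^3)\to H_1(A_a)$, and the orientation of the torus is preserved. So the map on $T^3$ is $(\alpha,\beta,\delta)\mapsto(\alpha,\beta+j\alpha,\delta)$ for some $j$. It extends over $S^1\times E(J)$ by $(s,x)\mapsto(s\,\psi(x)^j,x)$, where $\psi:E(J)\to S^1$ induces abelianization.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}[upper bound]\label{prop:upper}
Conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:pairs} hold for every homeomorphism of pairs. In particular $E_\Top(\Sigma_{g,a,J})\subseteq S$.
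\end{proposition}

\begin{proof}
We follow \cite[Proposition~4.5]{N1}. By uniqueness of normal bundles \cite[Section~9.3]{FQ}, we may assume that the homeomorphism is a bundle map near the surface. It preserves the induced spin structure, and hence $q$. The surface factor of the boundary is trivial in the first homology of the exterior. So, after an isotopy, the map is $f\times\mathrm{id}$ near the surface.

By \eqref{eq:peripheral}, the induced isomorphism $\varphi$ of knot groups satisfies $\varphi(\mu)=\mu$ and $\varphi(\lambda)^{a\cdot c}=\lambda^{a'\cdot f(c)}$ for all $c$. Since longitudes have infinite order, $\varphi(\lambda)=\lambda^\varepsilon$ and $f_*[a]=\varepsilon[a']$ for some sign $\varepsilon$. Waldhausen's theorem \cite{Wa} realizes $\varphi$ by a diffeomorphism of knot exteriors.
\end{proof}

\section{Local moves on rim tori}\label{sec:local}

We draw knots by their diagrams on $\Sigma$, seen from the top surface $\Sigma\times\{1\}$. All band sums respect orientations. The first move is the valid case of the commutator move of \cite{N1}.

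\begin{lemma}[even tori]\label{lem:torus}
Let $Q$ be an even one-holed torus disjoint from the diagram of $K$. Then $K\sim K\#\partial Q$ for every band disjoint from the interior of $Q$.
\end{lemma}

\begin{proof}
In standard position, $Q$ is cut off by a $3$-sphere meeting $\Sigma$ in the unknot $\partial Q$. This sphere meets $M'$ in a solid torus $D^2\times S^1_\beta$ bounded by $\partial Q\times\{1\}\times S^1_\beta$. So $M$ contains the product of $S^1_\beta$ with the $3$-manifold obtained from $\Sigma\times[0,1]$ by adding a $2$-handle along $\partial Q\times\{1\}$. Slide $K$ over this handle.
\end{proof}

We shall use the following standard fact \cite{Bo}. The result of attaching an oriented $1$-handle to an oriented surface in a $4$-manifold depends only on the homotopy class of its core. Here the ends of the core may move freely on the boundary of a tubular neighborhood of the surface.

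\begin{lemma}[even curves]\label{lem:curve}
Let $y$ be an even nonseparating curve lying above $K$. Let $K_0$ be a subarc of $K$, or all of $K$. Suppose that in the diagram of $K\cup y$ it crosses only itself, and that the relations at these crossings identify all of its Wirtinger generators. Consider bands from $K_0$ to $y$ which do not cross $y$ and pass under no part of $K\setminus K_0$. Then all the resulting band sums $K\#y$ are equivalent.
\end{lemma}

\begin{proof}
Write $S^1_\beta=\mathbb R/\Z$. In standard position $y$ bounds a meridian disk of a Heegaard handlebody. So for $|\theta|\le\epsilon$ the curves $y\times\{\theta\}$ bound parallel disks $D_\theta$, which rise vertically through the collar and continue in $M'$. Compressing $R_y$ along them gives a sphere $S_y$ disjoint from $R_K$.

Let $B$ be the band. For $|\theta|\le\epsilon$, push $K\#y$ across the disk $B\cup D_\theta$. This isotopes $R_{K\#y}$ to the surface obtained from $R_K\cup S_y$ by attaching the $1$-handle $B\times[\epsilon,1-\epsilon]$. The core of this handle is the core of $B$, at the angle $\theta=1/2$.

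The manifold $M'\setminus\bigcup D_\theta$ is the exterior of the union of an unknotted surface of genus $g-1$ and an arc. Its fundamental group is therefore generated by $\beta$, and loops in $\Sigma\times\{1\}\times\{1/2\}$ are trivial in it. Thus the map
\[
\pi_1\bigl(\Sigma\times[0,1]\setminus(K\cup y)\bigr)\longrightarrow\pi_1\bigl(M\setminus(R_K\cup S_y)\bigr)
\]
at the angle $1/2$ kills the top surface group. The quotient by that group has the Wirtinger presentation of the diagram.

In this quotient, the cores of the allowed bands, and the paths along $K_0$ between their feet, are words in the single generator of $K_0$. This generator is the meridian at the foot of the band. All the cores are therefore homotopic in the required sense.
\end{proof}

For a curve $x$, take two oppositely oriented parallel copies of $x$ and join them by a short band with $t$ full twists. Call the result $\Wh_t(x)$. Rotating a solid torus neighborhood of $x$ through a half turn about its core shows that this oriented knot depends only on $t$ and the unoriented curve $x$.

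All Wirtinger generators of $\Wh_t(x)$ agree. So if $a$ is an even nonseparating curve disjoint from $x$, Lemma~\ref{lem:curve} gives a well-defined equivalence class
\[
w_t(x,a)=[\Wh_t(x)\#a],
\]
where any band not crossing $a$ may be used.

\begin{lemma}[twisting a band]\label{lem:twist}
There is a universal sign $\epsilon$ with the following property. Let an even nonseparating curve $a$ be the band sum of disjoint curves $x,x'$ along an embedded arc $\eta$. Let $m$ be an even nonseparating curve that misses $x\cup x'$ and crosses $\eta$ once. Then $[T_m^{\pm1}(a)]=w_{\pm\epsilon}(x,a)$.
\end{lemma}

\begin{proof}
The curve $x'$ is a band sum of $a$ with a reversed parallel copy of $x$. Hence adding $t$ full twists to the band $\eta$ turns $a$ into $\Wh_t(x)\#a$. We show that $T_m$ has the same effect as one full twist.

Stand the band on its edge where it crosses $m$. Its edges form a $2$-braid in the annulus $m\times[0,1]$, which we read from the side of $x$. Let $\sigma$ be the half twist, and let $\omega$ be the braid in which the upper strand runs once around $m$. With suitable signs, depending only on orientation conventions, $T_m$ inserts the full rotation $\omega\sigma\omega\sigma$.

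Inserting $\omega^{\pm1}$ into a braid is a band sum with a copy of $m$ lying above it. The foot of the band is on whichever strand is uppermost at that place. Let $K$ be the knot obtained by inserting $\sigma\omega\sigma$. Then the braids
\[
\omega\cdot\sigma\omega\sigma
\qquad\text{and}\qquad
\sigma\,\omega^{-1}\omega\,\sigma=\sigma^2
\]
both give band sums of $K$ with an upper copy $y$ of $m$. They use opposite edges of $\eta$ and opposite powers of $\omega$, so they orient $y$ in the same way.

Slide $y$ so that it crosses the two edges just after the first $\sigma$. Both feet lie on the arc $K_0$ formed by $x$ and the part of the band before $y$. This arc crosses only itself, in a twisted band, so its Wirtinger generators agree. Lemma~\ref{lem:curve} shows that the two knots are equivalent. The argument for $T_m^{-1}$ uses $\omega^{-1}$ and $\sigma^{-1}$.
\end{proof}

\section{The homology-relative rim lemma and the lower bound}\label{sec:lower}

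In this section $g\ge3$. For an even nonseparating curve $a$, call a curve in $\Sigma'=\Sigma\setminus a$ \emph{admissible} if it is odd and does not separate $\Sigma'$.

\begin{lemma}\label{lem:other}
The class $o(a)=w_{\pm1}(x,a)$ is independent of the sign and of the admissible curve $x$.
\end{lemma}

\begin{proof}
Call admissible curves $x,z$ \emph{adjacent} if they are disjoint and their union does not separate $\Sigma'$. In that case choose a four-holed sphere which $a$ cuts into two pairs of pants, with remaining boundary curves $x,x'$ and $z,z'$. All four curves are odd. Let $m,m'$ be the two curves that form a lantern with $a$. They are even, and they are nonseparating because their classes mod $2$ are $x+z$ and $x+z+a$.

Lemma~\ref{lem:twist} applies to $m$ and $m'$, and to both descriptions $a=x\#x'=z\#z'$. It gives
\[
[T_m^{\pm1}(a)]=[T_{m'}^{\pm1}(a)]=w_{\pm\epsilon}(x,a)=w_{\pm\epsilon}(z,a).
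\]
By the lantern relation, $T_mT_{m'}$ or $T_{m'}T_m$ fixes $a$. So the classes for the two signs agree as well.

It remains to show that the adjacency graph is connected. The surface $\Sigma'$ has genus at least two. If $Q\subset\Sigma'$ is a one-holed torus, its complement contains an admissible curve adjacent to all admissible curves in $Q$. So $Q$ determines a component $\kappa(Q)$ of the graph. Any two nonseparating curves in $\Sigma'$ are joined by a chain in which consecutive curves meet once \cite[Lemma~4.5]{FM}. It therefore suffices to prove that $\kappa(Q)=\kappa(Q')$ when $Q$ and $Q'$ share a nonseparating curve $c$.

This is clear if $c$ is odd, so suppose that $c$ is even. The tori $Q,Q'$ correspond to arcs in $\Sigma'\setminus c$ joining the two sides of $c$. This cut surface has positive genus. By Harer's connectivity theorem \cite[Theorem~1.4]{Ha}, any two such arcs are joined by a chain in which consecutive arcs are disjoint and have connected complement. So assume that our two arcs have this property.

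Close them up to disjoint curves $d\subset Q$ and $d'\subset Q'$. A twist about $c$ changes the parity of such a curve, so we may take $d$ to be odd. If $d'$ is odd, it is adjacent to $d$. Otherwise $T_c(d')\subset Q'$ is odd and meets $d$ once, so the two lie in a common one-holed torus. In both cases $\kappa(Q)=\kappa(Q')$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $a,a'$ be homologous even nonseparating curves that cobound a twice-holed torus $P$.
\begin{enumerate}
\item If $\Arf(a,a')=0$, then $[a']=[a]$ and $o(a')=o(a)$, where brackets denote $\sim$-classes.
\item If $\Arf(a,a')=1$, then $[a']=o(a)$ and $o(a')=[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $P$ has positive genus. Choose an odd curve $z$ that does not separate it. For (1), we have $a'=a\#\partial Q$ with $Q\subset P$ even. Apply Lemma~\ref{lem:torus} to $a$ and to $\Wh_1(z)\#a$.

For (2), cut $P$ into two pairs of pants along curves $x,x'$, one containing $a$ and the other containing $a'$. Let $d\subset P$ meet $x$ once. The curves $x$ and $d$ are odd. Let $m$ be a band sum of $z$ with a parallel copy of $x$, along an arc that crosses $a'$ once and misses $a\cup x\cup x'$. Then $m$ is even and nonseparating. It crosses the band of $a'=x\#x'$ once.

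Put $a''=T_m(a')$. The curves $a$ and $a''$ cobound $T_m(P)$. This subsurface has Arf invariant zero, since $q(T_md)=q(d)+q(m)+1=0$. By Lemmas~\ref{lem:twist} and~\ref{lem:other} and part (1),
\[
[a']=[T_m^{-1}(a'')]=o(a'')=o(a).
\]
The other equality follows by symmetry.
\end{proof}

\begin{proposition}[homology-relative rim lemma]\label{prop:rim}
Let $a,a'$ be homologous oriented nonseparating curves. If $a$ is odd, or if $a$ is even and $\Arf(a,a')=0$, then $a\sim a'$.
\end{proposition}

\begin{proof}
For $g\ge3$, the curves are joined by a chain of homologous curves in which consecutive ones are disjoint \cite{Pu,HM}. Refine it so that consecutive curves cobound twice-holed tori.

Suppose that $a$ is odd. Then each of these subsurfaces contains an even nonseparating curve, since band summing with a boundary curve changes parity. So it contains an even one-holed torus, and Lemma~\ref{lem:torus} applies at every step.

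Suppose that $a$ is even. By Lemma~\ref{lem:step}, each step preserves or interchanges the ordered pair $([a],o(a))$. The number of interchanges is $\Arf(a,a')$ mod $2$.
\end{proof}

\begin{proposition}[lower bound]\label{prop:lower}
The group $E_\Diff(\Sigma_{g,a,J})$ contains $S$ if $a$ is odd, and contains $\ker\chi$ if $a$ is even.
\end{proposition}

\begin{proof}
Let $f$ be in the stated group, with $f_*[a]=\varepsilon[a]$. Then $f(a)\sim\varepsilon a$ by Proposition~\ref{prop:rim}. Compose the maps (1), (3) and (2) of Lemma~\ref{lem:glue}.
\end{proof}

\section{Realizing the Arf class in large genus}\label{sec:large}

\begin{proposition}\label{prop:large}
If $a$ is even and $n=\br(J)$, then $E_\Diff(\Sigma_{n+1,a,J})$ contains a class with $\chi=1$.
\end{proposition}

\begin{proof}
Start with $\Sigma_2^0=T_1\#T_2$, split by a $3$-sphere $Z$ along an unknot $c$. Take odd curves $b_i\subset T_i$, and let $a$ be their band sum along an arc crossing $c$ once. Then $a$ is even, and it crosses $c$ in two points with opposite signs.

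Choose coordinates $\mathbb R\times D^2\subset Z$ near these points, with $c=\mathbb R\times\{0\}$. The rim surgery ties a long copy of $J$ into $[1,3]\times D^2$, and its mirror image into $[-3,-1]\times D^2$. We may assume that the first coordinate has $n-1$ local minima on the first copy.

Join each minimum to its mirror image by a straight band. Surgery on these bands gives the double of a trivial tangle, which is an unlink $c_1\cup\dots\cup c_n$. Thicken the bands in the direction normal to $Z$, and attach the resulting $1$-handles to $\Sigma_{2,a,J}$. We obtain a surface $\Sigma^*$ meeting $Z$ in this unlink.

These $1$-handles are trivial. To see this, slide the part of a core that lies in $[1,3]\times D^2$ along the arc of $a$ in $T_1$, until it reaches its mirror image. This shows that the core differs from a path along the surface by a conjugate of the push-off of a curve parallel to $b_1$ and disjoint from $a$. That push-off is null-homotopic by \eqref{eq:peripheral}. Hence $(S^4,\Sigma^*)\cong(S^4,\Sigma_{n+1,a,J})$. Let $a^*\subset\Sigma^*$ be the rim curve under this identification.

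Arrange the $c_j$ to be orbits of a circle of rotations of $Z$ about an axis. The twist along $Z$ defined by this circle is a diffeomorphism of $(S^4,\Sigma^*)$. It induces the multitwist $f=\prod T_{c_j}$, for a suitable direction of rotation.

Each $c_j$ bounds a framed disk in the complement of the unlink. So it is even, and $a^*\cdot c_j=0$ by \eqref{eq:peripheral}. Represent $[a^*]$ by a multicurve $C$ disjoint from all the $c_j$. These curves cut $\Sigma^*$ into two $n$-holed tori $F_1,F_2$, where $F_i$ contains $b_i$. Put $C_1=C\cap F_1$. By \eqref{eq:peripheral}, $C_1$ is homologous to $\pm b_1$ modulo the $c_j$. Thus $q(C_1)=1$.

Let $W$ be a cobordism from $a^*$ to $C$. Then $W\cup_C-f(W)$ computes $\chi(f)$. Because the $c_j$ are even, the lift of $f$ to the spin structure that is the identity over $F_2$ is the deck transformation over $F_1$. So $W\cup_C-f(W)$ is the double of $W$, with its spin structure changed by the class dual to $C_1$. The double has Arf invariant zero, and this change adds $q(C_1)$. Therefore $\chi(f)=1$.
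\end{proof}

\section{Orthogonal groups over hyperbolic group rings}\label{sec:unitary}

Let $k=\mathbb F_2$, and give $kG$ the involution $\gamma\mapsto\gamma^{-1}$. For even $n$, let $U_n(kG)$ and $O_n(kG)$ be the isometry groups of the hyperbolic hermitian and quadratic forms of rank $n$.

\begin{theorem}\label{thm:generation}
For each even $n$ there is a constant $\Delta$ with the following property. Suppose that $G$ acts isometrically on $\mathbb H^3$, and that every nontrivial element moves every point by at least $\Delta$. Then $O_n(kG)$ is generated by the subgroups $O_n(k\langle\gamma\rangle)$, $\gamma\in G$.
\end{theorem}

We use the following result of Avramidi and Delzant \cite[Theorem~4 and the discussion after it]{AD}. For $\Delta$ large and $l\le n$, the group $GL_l(kG)$ is generated by elementary matrices and diagonal matrices with entries in $G$. Lemma~\ref{lem:join} adapts their extremal graph argument. Lemma~\ref{lem:chain} is modeled on the fixed-point arguments for injective metric spaces and spaces of norms in \cite{La,Hae}.

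Throughout, constants depend only on $n$, and $\Delta$ is chosen last. Let $V=(kG)^n$, with its hyperbolic hermitian form $\Phi$. Let $\langle x,y\rangle\in k$ be the coefficient of the identity in $\Phi(x,y)$. This is an invariant alternating form.

\subsection{Weighted bases}
A \emph{weighted basis} $N=(e_i,p_i,r_i)_{i=1}^n$ consists of a basis of $V$, points $p_i\in\mathbb H^3$, and real numbers $r_i$. Its \emph{sites} are the vectors $s=\gamma e_i$, with position $p(s)=\gamma p_i$ and weight $r(s)=r_i$. Every nonzero $x\in V$ is uniquely a sum of distinct sites. Put
\[
N(x,z)=\max\{r(s)+d(p(s),z): s\text{ occurs in }x\},\qquad z\in\mathbb H^3.
\]
We compare weighted bases through these functions, and $N+t$ denotes the result of adding $t$ to all weights. By the triangle inequality, $N\le N'$ if and only if
\begin{equation}\label{eq:order}
d(p(s),p(s'))\le r(s')-r(s)
\end{equation}
whenever a site $s$ of $N$ occurs in a site $s'$ of $N'$. Let $\dist(N,N')$ be the least $t$ with $N-t\le N'\le N+t$.

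The dual of $N$ is $N^*=(e_i^*,p_i,-r_i)$, where $\Phi(e_i,e_j^*)=\delta_{ij}$. A site $s$ occurs in $s'$ exactly when $s'^*$ occurs in $s^*$. So \eqref{eq:order} shows that duality reverses the order. Also $N^{**}=N$ and $(N+t)^*=N^*-t$.

\begin{lemma}[approximate joins]\label{lem:join}
There is $C\ge1$ such that for any $N,N'$ there is a weighted basis $N\vee N'$ with
\[
\max(N,N')\le N\vee N'\le\max(N,N')+C.
\]
\end{lemma}

\begin{proof}
Put $e=2^{n+1}$, $u=4e+10$ and $C=nu$, and assume $\Delta>2C+2e$. We use the inequality
\[
(x\cdot y)_z\ge\min\{(x\cdot w)_z,(w\cdot y)_z\}-1
\]
for Gromov products in $\mathbb H^3$. In this proof, ``site'' means a site of $N$ or of $N'$, the two collections being regarded as disjoint.

Put $\|x\|_z=\max(N,N')(x,z)$ and $\rho(x)=\min_z\|x\|_z$. The function $\rho$ is bounded below. Choose a basis $(e_i)$ for which $\sum\rho(e_i)$ exceeds its infimum by less than $1$. Let $c_i$ be a point where $\|e_i\|_z$ is least, and put $B=(e_i,c_i,\rho(e_i))$. Then $\max(N,N')\le B$. Suppose, for a contradiction, that
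\[
H:=B(x,z)>\|x\|_z+C
\]
for some $x$ and $z$.

Write $x$ as a sum of distinct translates $y=\gamma e_i$. Call $i$ the \emph{color} of $y$, and put $c_y=\gamma c_i$ and $\rho_y=\rho(e_i)$. Define
\[
h_y=\rho_y+d(c_y,z)\le H,\qquad \kappa_y=\rho_y-d(c_y,z),\qquad h_s=r(s)+d(p(s),z).
\]
If a site $s$ occurs in $y$, then $r(s)+d(p(s),c_y)\le\rho_y$. Hence
\begin{equation}\label{eq:gromov}
h_s\le h_y,\qquad (c_y\cdot p(s))_z\ge\tfrac12(h_s-\kappa_y).
\end{equation}
For $\theta\in[H-C,H]$, form a graph whose vertices are the summands $y$ with $h_y\ge\theta$. Join two vertices if they share a site with $h_s\ge\theta$.

Consider an embedded path with at most $2^n$ vertices, and let $y$ maximize $\kappa$ on it. By \eqref{eq:gromov}, every vertex $y'$ of the path satisfies
\begin{equation}\label{eq:path}
(c_y\cdot c_{y'})_z\ge\tfrac12(\theta-\kappa_y)-e.
\end{equation}
If $y'$ has the same color as $y$, then
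\[
d(c_y,c_{y'})\le2(H-\rho_y)-(\theta-\kappa_y)+2e=2H-\theta-h_y+2e<\Delta,
\]
so $y'=y$. Thus the color of $y$ occurs only once on the path.

Deleting $y$ and inducting on $j$ shows that an embedded path with at most $j$ colors has fewer than $2^j$ vertices. So the preceding paragraph applies to all embedded paths. Call a vertex maximizing $\kappa$ in a component a \emph{leader}. Its color occurs only once in the component, and \eqref{eq:path} holds between it and every vertex of the component.

Fix a vertex with $h_y=H$, and let $\mathcal G_j$ be its component for $\theta=H-ju$, where $0\le j\le n$. These components increase with $j$. If a leader of $\mathcal G_j$ is not in $\mathcal G_{j-1}$, then $\mathcal G_j$ has more colors than $\mathcal G_{j-1}$. This cannot happen $n$ times. So for some $j$, with $\theta=H-ju$, a leader $y_0$ of $\mathcal G_j$ satisfies $h_{y_0}\ge\theta+u$.

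Put $w=\sum_{y\in\mathcal G_j}y$. Replacing the basis vector of the color of $y_0$ by $w$ gives another basis. No site with $h_s\ge\theta$ occurs in $x$, and all the summands containing such a site lie in one component. Hence no such site occurs in $w$.

Put $\sigma=\frac12(\theta-\kappa_{y_0})$, so that $\sigma\le d(z,c_{y_0})$. If $\sigma\le0$, then $\|w\|_z<\theta\le\frac12(\theta+\kappa_{y_0})$. Otherwise let $z'\in[z,c_{y_0}]$ be at distance $\sigma$ from $z$. Let $s$ be a site of $w$, occurring in $y\in\mathcal G_j$. By \eqref{eq:gromov} and \eqref{eq:path},
\[
(z'\cdot p(s))_z\ge\min\{\sigma-e-1,\tfrac12(h_s-\kappa_y)\}-1.
\]
Therefore
\[
r(s)+d(p(s),z')=h_s+\sigma-2(z'\cdot p(s))_z\le\tfrac12(\theta+\kappa_{y_0})+2e+4.
\]
Now $\frac12(\theta+\kappa_{y_0})=\rho_{y_0}-\frac12(h_{y_0}-\theta)\le\rho_{y_0}-u/2$. In both cases we get $\rho(w)\le\rho_{y_0}-1$. This contradicts the choice of basis, so we may take $N\vee N'=B$.
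\end{proof}

Call $N$ \emph{balanced} if $N\le N^*\le N+5C$.

\begin{lemma}\label{lem:chain}
There is $c\ge5C$ with the following property. Let $N_0$ be balanced, and let $N_1$ and $N_1^*$ define the same function. Then $N_0$ is joined to $N_1$ by a finite chain of balanced weighted bases, with consecutive distances at most $c$.
\end{lemma}

\begin{proof}
Suppose first that $B\le B^*\le B+2t$. Put $B'=(B\vee(B^*-t))-C$. Both $B^*$ and $B+t$ dominate the two terms of the join, so $B'\le B^*$ and $B'\le B+t$. By duality, $B'^*$ dominates both terms, and hence $B'\le B'^*$. From $B'\ge B^*-t-C$ and $B'\ge B-C$ we get
\[
B'^*\le B+t+C\le B'+t+2C.
\]
Thus a gap $2t$ is replaced by $t+2C$. After $j$ repetitions, where $2^j\ge2t$, we obtain a balanced $N$ with
\begin{equation}\label{eq:halve}
B-jC\le N\le N^*\le B^*+jC.
\end{equation}

Choose $T$ so large that $T\ge(j+6)C$, where $j=\lceil\log_2 3T\rceil$, and put $c=2T$. Let $D=\dist(N_0,N_1)$. If $D\le T$ there is nothing to prove. Otherwise put
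\[
B=\bigl((N_0-T)\vee(N_1-D+T)\bigr)-C.
\]
Both $N_0+T$ and $N_1+D-T$ dominate the two terms of the join, so they dominate $B$. By duality $B^*$ dominates the two terms, and hence $B\le B^*$. Moreover,
\[
N_0-T-C\le B\le B^*\le N_0+T+6C,
\]
\[
N_1-D+T-C\le B\le B^*\le N_1+D-T+C.
\]
The gap between $B$ and $B^*$ is at most $3T$. So \eqref{eq:halve} gives a balanced $N$ with $\dist(N,N_0)\le2T$ and $\dist(N,N_1)\le D-1$. Repeat with $N$ in place of $N_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generation}}
Let $\mathcal E\subseteq U_n(kG)$ be generated by the subgroups $U_n(k\langle\gamma\rangle)$. It contains every elementary unitary transvection. Indeed, such a transvection is a product of transvections with parameter $\gamma$ or $\gamma+\gamma^{-1}$. By the result of Avramidi and Delzant, $\mathcal E$ also contains the hyperbolic images of the groups $GL_l(kG)$.

A \emph{frame} is a hyperbolic basis $(u_i,v_i)$ of $V$. Two frames are \emph{equivalent} if their transition matrix lies in $\mathcal E$. We attach an equivalence class of frames to each balanced $N$.

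Put $\tau_0=(4n+1)c$. A number $\tau\in(0,\tau_0]$ is a \emph{threshold} for $N$ if $\bigl||r_i|-\tau\bigr|>c$ for all $i$. Any two weighted bases have a common threshold.

Let $V_t(N)$ be the span of the $e_i$ with $r_i\le t$. It is also the span of the vectors $x$ with $\min_zN(x,z)\le t$. So if $\tau$ is a threshold for $N$, then $V_{\pm\tau}(N)=V_{\pm\tau}(N')$ whenever $\dist(N,N')\le c$. Taking $N'=N^*$ shows that $L=V_{-\tau}(N)$ has orthogonal complement $L^\perp=V_\tau(N)$. The \emph{middle} vectors $e_i$, those with $|r_i|<\tau$, form a basis of $L^\perp/L$.

Let $N'$ be balanced with $\dist(N,N')\le c$, and let $\tau$ be a common threshold. By \eqref{eq:order}, two middle sites are within distance $2\tau_0+c$ in either of the following cases: they belong to the same basis and pair nontrivially, or one occurs in the other. Join all middle sites of $N$ and $N'$ that are within this distance. If $\Delta>2n(2\tau_0+c)$, no component of the resulting graph contains two sites in one $G$-orbit.

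Choose one component from each orbit of components. This replaces the middle vectors by translates for which both Gram matrices, and the transition matrix modulo $L$, have entries in $k$. These translates span a common symplectic $k$-space $\mathcal W\subset L^\perp/L$.

Call a frame \emph{adapted} to $(L,\mathcal W)$ if $u_1,\dots,u_l$ is a basis of $L$ and the pairs $(u_i,v_i)$ with $i>l$ project to a $k$-basis of $\mathcal W$. Adapted frames exist because $\Phi$ is even and $L$ is a free isotropic summand. Two of them differ by a product of a matrix in $GL_l(kG)\times Sp_{n-2l}(k)$ and elementary unitary transvections. So they are equivalent.

This class depends only on $N$. First, two choices of translates with Gram matrix over $k$ differ by translating orthogonal blocks of $\mathcal W$ separately. In suitable frames this is a diagonal unitary matrix with entries in $G$, which lies in $\mathcal E$. Second, let $\tau<\tau'$ be thresholds, and choose translates that work for $\tau'$. The vectors of weight less than $-\tau$ span an isotropic subspace of the corresponding $k$-space. The vectors of weight less than $\tau$ span its annihilator. A symplectic basis compatible with this subspace gives a frame adapted to both thresholds.

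By construction, balanced bases at distance at most $c$ determine the same class. A frame, with all weights zero and all positions equal, is a self-dual weighted basis and determines its own class. Lemma~\ref{lem:chain} now shows that all frames are equivalent. That is, $\mathcal E=U_n(kG)$.

Finally, let $\mathrm{aug}$ denote augmentation. As $G$ is torsion-free, augmentation identifies $\{\xi=\bar\xi\}/\{\xi+\bar\xi\}$ with $k$. So a unitary matrix $A$ is orthogonal exactly when $\mathrm{aug}(A)$ is. Given $A\in O_n(kG)$, write $A=A_1\cdots A_r$ with $A_i\in U_n(k\langle\gamma_i\rangle)$. Put $a_0=1$ and $a_i=\mathrm{aug}(A_1\cdots A_i)$. Then
\[
A=(a_0A_1a_1^{-1})\cdots(a_{r-1}A_ra_r^{-1})\,a_r,
\]
and every factor is orthogonal and defined over a cyclic subgroup. \qed

\section{The obstruction}\label{sec:obstruction}

Fix $g\ge3$, an even curve $a$, and a Torelli element $f$ with $\chi(f)=1$. Write $\Sigma=T\#\Sigma_{g-1}$, with $a$ a standard curve on the unknotted torus $T$. Let $M_*$ be the exterior of $\Sigma^0_{g-1}$. For a $4$-manifold $Z$ with boundary $T\times S^1_\beta$, let $Z^+$ be the union of $Z$ and $M_*$ along solid tori $D^2\times S^1_\beta$ in their boundaries. Then $\partial Z^+=\Sigma\times S^1_\beta$.

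Since $M_*\simeq S^1\vee\bigvee S^2$, the module $U=H_2(M_*;\Z[\mu^{\pm1}])$ is free. Its intersection form gives an exact sequence
\[
0\to U\to U^*\to H_1(\Sigma_{g-1})\to0.
\]
Subscripts will denote extension of scalars. Let $\Pi=\langle\mu,\lambda\rangle\cong\Z^2$, and map $\pi_1(\Sigma\times S^1)$ to $\Pi$ by \eqref{eq:peripheral}. Then
\[
H_1(\Sigma\times S^1;\Z\Pi)=\Z\tilde a\oplus D,\qquad
D=\Z[\lambda^{\pm1}]\otimes H_1(\Sigma_{g-1})=U_\Pi^*/U_\Pi .
\]
The first summand is the $\Z[\lambda^{\pm1}]$-torsion. The second is the kernel of the map induced by the pinch map $\Sigma\to T$. Since $f$ is in the Torelli group, composing with $f$ does not change the pinch map up to homotopy. So a lift of $f$ preserves both summands. Let $f_\sharp$ be its action on $D$, and put
\[
\cQ=\{(x,y)\in U_\Pi^*\oplus U_\Pi^*: f_\sharp[x]=[y]\}.
\]
This is a free $\Z\Pi$-module, and it does not depend on $J$.

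\begin{lemma}\label{lem:form}
The module $\cQ$ carries a nonsingular quadratic form in which $(x,y)$ pairs with $(u,v)\in U_\Pi\oplus U_\Pi$ to give $x(u)-y(v)$. Its signature vanishes, also after restriction to a subgroup of finite index. Its class in $L_4(\Z\Pi)=H_4(T^2;\mathbb L(\Z))$ has nonzero component in $H_2(T^2;L_2(\Z))=\Z_2$.
\end{lemma}

\begin{proof}
Take $Z=D^2\times T^2$, with $\partial D^2=a$. Since $a$ is even, the spin structure on $\partial M$ extends over $Z^+$. Put
\[
X=Z^+\cup_{f\times\mathrm{id}}-Z^+.
\]
This manifold is spin, has fundamental group $\Pi$, and has signature zero. In particular it is stably parallelizable.

Collapsing $M_*$ to $S^1\times B^3$ gives a degree-one map $Z^+\to Z$, which is the pinch map times the identity on the boundary. Two copies glue to a degree-one normal map $X\to S^2\times T^2$ that is an isomorphism on $\pi_1$. Its surgery kernels satisfy
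\[
K_2(Z^+)=U_\Pi,\quad K_2(Z^+,\partial Z^+)=U_\Pi^*,\quad K_1(\partial Z^+)=D,\quad K_2(\partial Z^+)=0.
\]
The Mayer--Vietoris sequence therefore identifies $K_2(X)$ with $\cQ$, and gives the stated pairing. The signatures in question are those of $X$ and its finite covers, so they vanish.

By Shaneson's splitting \cite{Sh}, the $H_2(T^2;L_2)$-component of the surgery obstruction is the Arf invariant of the preimage of $S^2\times\{\mathrm{pt}\}$. This preimage consists of two disks and a cobordism in $\Sigma\times[0,1]$ between $a$ and $f(a)$. Its Arf invariant is $\chi(f)=1$.
\end{proof}

Let $H$ denote a hyperbolic plane.

\begin{lemma}\label{lem:lagrangian}
Let $J$ be a nontrivial knot with group $\pi$, and put $\Lambda=\Z\pi$. If $f\in E_\Top(\Sigma_{g,a,J})$, then $(\cQ\oplus H\oplus H)_\Lambda$ has a free Lagrangian.
\end{lemma}

\begin{proof}
We have $M_{a,J}=M_1^+$, where $M_1$ is the exterior of the spun torus of $J$. The manifold $M_1$ is obtained from $S^1\times E(J)$ by surgery on $S^1\times\{\mathrm{pt}\}$ with the product framing. Since $E(J)$ is aspherical, the Mayer--Vietoris sequence gives
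\[
H_2(M_1;\Lambda)=\Lambda\oplus I,
\]
where $I$ is the augmentation ideal. The first summand is generated by the belt sphere, and the second by spheres obtained by spinning arcs. Spun arcs can be made disjoint, and the belt sphere pairs with them through the inclusion $I\subset\Lambda$. So the intersection form is the restriction of $H=\Lambda\oplus\Lambda$ to $\Lambda\oplus I$.

The group $\pi$ has one end, so $H^0(\pi;\Lambda)=H^1(\pi;\Lambda)=0$. Hence restriction $\Lambda^*\to I^*$ is an isomorphism. It follows that
\[
V=H\oplus U_\Lambda
\]
is the double dual of $H_2(M_{a,J};\Lambda)$, that $V^*$ is its dual, and that $V^*/V=D_\Lambda$.

A class in $H_1(\partial M_{a,J};\Lambda)$ bounds a relative $2$-cycle, and intersecting with this cycle defines an element of $V^*/V$. This map is natural. It is the identity on $D_\Lambda$. It kills $\tilde a$, which bounds in $M_1$.

As in Proposition~\ref{prop:upper}, an extension of $f$ gives a homeomorphism of $M_{a,J}$ equal to $f\times\mathrm{id}$ on the boundary. It induces an automorphism $\varphi$ of $\pi$ that fixes $\Pi$ pointwise. It also induces a $\varphi$-semilinear isometry of $V$, acting on $D_\Lambda$ by $\varphi\otimes f_\sharp$. The form $V$ is extended from $\Z\Pi$, so we may compose with $\varphi^{-1}\otimes1$. We obtain a linear automorphism $A$ of $V^*$ that restricts to an isometry of $V$ and induces $1\otimes f_\sharp$ on $V^*/V$.

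Since $\Lambda$ is free over $\Z\Pi$ and $-H\cong H$,
\[
(\cQ\oplus H\oplus H)_\Lambda=\{(x,y)\in V^*\oplus V^*:(1\otimes f_\sharp)[x]=[y]\}.
\]
The graph of $A$ is a free summand of this module. It has complement $0\oplus V$, and pairs perfectly with that complement.

The form vanishes on the part of the graph lying over $V$. So the Gram matrix $\Theta$ of the graph satisfies $B\Theta B^*=0$, where $B$ is the matrix of $V\to V^*$. The matrix $B$ is defined over $\Z[\mu^{\pm1}]$ and has nonzero determinant. Hence $\Theta=0$. As $\pi$ is torsion-free, the hermitian form determines its quadratic refinement. The graph is therefore a Lagrangian.
\end{proof}

\begin{proposition}\label{prop:obstruction}
There is a constant, depending only on $g$ and $f$, with the following property. Suppose that a simple $3$-fold cover $Y$ of $S^3$ branched over $J$ is hyperbolic, with injectivity radius larger than this constant. Then $f\notin E_\Top(\Sigma_{g,a,J})$.
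\end{proposition}

\begin{proof}
Let $\widehat E\to E(J)$ be the associated unbranched cover, and put $G=\pi_1Y$. The meridian acts on the sheets as a transposition. The longitude acts as an even permutation commuting with it, hence trivially. So $\partial\widehat E$ consists of two tori $T_1,T_2$, with groups
\[
\Pi_1=\Pi,\qquad \Pi_2=\langle\mu^2,\lambda\rangle .
\]
The manifold $Y$ is obtained by filling them with solid tori, which kill $\mu$ and $\mu^2$ respectively.

Let $\cQ_1$ be the sum of $\cQ$ with at least two hyperbolic planes, and let $\cQ_2$ be its restriction to $\Pi_2$. The group $L_4(\Z[\Z])$ is detected by the signature. So by Lemma~\ref{lem:form} we can add enough planes that each $\cQ_i$ becomes hyperbolic over the group ring of the corresponding solid torus. The number of planes does not depend on $J$. Put $n=3\operatorname{rank}\cQ_1$.

Suppose that $f$ extends. By Lemma~\ref{lem:lagrangian}, $(\cQ_1)_\Lambda$ has a free Lagrangian. Restrict scalars to $\Z[\pi_1\widehat E]$. By the double coset formula, the resulting form is the sum of the forms induced from $\cQ_1$ and $\cQ_2$ along the two boundary tori. It still has a free Lagrangian.

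Now extend scalars to $kG$. We obtain a hyperbolic form of rank $n$ with two free Lagrangians, one from the solid tori and one from $\widehat E$. Choose $A\in O_n(kG)$ taking the first to the second. The resulting formation represents $[A]\in L_5(kG)$.

From here on, use $L$-theory with decoration $\langle-\infty\rangle$. The Farrell--Jones conjecture holds for $3$-manifold groups with arbitrary coefficients \cite{BFL}. Thus the assembly map
\[
H_*(X;\mathbb L(k))\longrightarrow L_*(k[\pi_1X])
\]
is an isomorphism when $X$ is $Y$, $\widehat E$, a torus or a solid torus. The decomposition of $Y$ therefore gives a Mayer--Vietoris boundary map
\[
\partial:L_5(kG)\longrightarrow L_4(k\Pi_1)\oplus L_4(k\Pi_2).
\]
A Lagrangian is an algebraic null-cobordism of a form, and the union of two such null-cobordisms is the associated formation \cite{Ra}. Hence $\partial[A]=\pm([\cQ_1],[\cQ_2])$.

Collapsing $Y$ onto its top cell gives a homomorphism
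\[
t:L_5(kG)=H_5(Y;\mathbb L(k))\longrightarrow L_2(k)=\Z_2 .
\]
It is the composite of $\partial$ with the collapse of $T_1$ onto its top cell. The map $L_2(\Z)\to L_2(k)$ is an isomorphism, so Lemma~\ref{lem:form} gives $t[A]=1$.

On the other hand, if the injectivity radius is at least $\Delta/2$, Theorem~\ref{thm:generation} writes $[A]$ as a sum of classes coming from cyclic subgroups. By naturality of assembly, each of these comes from the homology of a circle or a point. So $t[A]=0$, a contradiction.
\end{proof}

\section{Proofs of the main theorems and a consequence}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} prove (1). They also show that, for even $a$, the group $E_\cC(\Sigma_{g,a,J})$ is either $\ker\chi$ or $S$. By Lemma~\ref{lem:glue}(1), which case occurs does not depend on the even curve $a$.

Suppose that a class with $\chi=1$ extends in genus $g$. We may take the extension to be the identity on a small ball meeting the surface in a disk. Taking the connected sum with an unknotted torus in this ball gives an extendable class in genus $g+1$. It still has $\chi=1$, since the cobordism $W$ can be chosen to miss the product of the disk with $[0,1]$.

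Define $g_\cC(J)$ to be the least $g\ge3$ for which $E_\cC=S$. Proposition~\ref{prop:large} gives $g_\Diff(J)\le\br(J)+1$, and (2) follows.

For (3), fix one Torelli element with $\chi=1$ in each genus and apply Proposition~\ref{prop:obstruction}. The required knots exist. By residual finiteness there are closed oriented hyperbolic $3$-manifolds of arbitrarily large injectivity radius. Each of them is a simple $3$-fold cover of $S^3$ branched over a knot \cite{Hil,Mo76}.
\end{proof}

\begin{corollary}
For every $r$ there are a genus-three surface in $S^4$ and a bounding pair map of it with the following property. The map is not induced by a homeomorphism of the pair, even after $r$ connected sums with the unknotted torus. It is induced by a diffeomorphism after finitely many such sums.
\end{corollary}

\begin{proof}
Take $\Sigma_{3,a,J}$ with $a$ even and $g_\Top(J)>r+3$, and a bounding pair map with $\chi=1$. By Theorem~\ref{thm:main}, $r$ sums do not suffice, while $\br(J)-2$ sums do.
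\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Conditions (1) and (2) are necessary by Proposition~\ref{prop:upper}, so assume that they hold. Then $a$ and $a'$ have the same parity. Choose $f_0\in\Stab(q)$ with $f_0(a)=\varepsilon a'$ as oriented curves. By Lemma~\ref{lem:glue}, $f_0$ is induced by a diffeomorphism between the two pairs.

Hence $f$ is induced by a $\cC$-isomorphism exactly when $f_0^{-1}f\in E_\cC(\Sigma_{g,a,J})$. The class $f_0^{-1}f$ preserves $q$ and $[a]$. If $a$ is even, then $\chi(f_0^{-1}f)=\Arf(f(a),\varepsilon a')$. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
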